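\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb{C}}\nc{\bZ}{\mathbb{Z}}\nc{\bQ}{\mathbb{Q}}
\nc{\bGm}{\mathbb{G}_m}\nc{\bP}{\mathbf{P}}\nc{\cN}{\mathcal{N}}
\nc{\fa}{\mathfrak{a}}\nc{\fb}{\mathfrak{b}}\nc{\fg}{\mathfrak{g}}
\nc{\fm}{\mathfrak{m}}\nc{\fp}{\mathfrak{p}}\nc{\ft}{\mathfrak{t}}
\nc{\fu}{\mathfrak{u}}\nc{\crho}{\check{\rho}}\nc{\td}{\mathrm{d}}
\nc{\Ad}{\operatorname{Ad}}\nc{\ad}{\operatorname{ad}}\nc{\ep}{\epsilon}

\begin{document}

\begin{abstract}
Yi proved that a $G$-connection on $\bGm$ with a regular singularity of unipotent monodromy at $0$ and slope $1/h$ at $\infty$ is a Frenkel--Gross connection. We extend this normal form to every slope and every monodromy, under a reductivity condition that holds for all isoclinic and all irreducible connections. For every simple $G$ and every $m\geq4$, we then decide whether the condition can be dropped for the slopes with denominator $m$. This is possible exactly when $m$ is a regular number dividing only one fundamental degree.
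\end{abstract}

\title{On the Frenkel--Gross Normal Form in Arbitrary Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{The Frenkel--Gross normal form}
Let $G$ be a complex simple group of adjoint type, with Lie algebra $\fg$, Weyl group $W$ and Coxeter number $h$. Choose a maximal torus and a Borel subgroup $T\subset B$, and root vectors $E_\alpha$. Write $N$ for the sum of the simple root vectors and $E$ for the lowest root vector. Frenkel and Gross \cite{FG} introduced the connections
\begin{equation}\label{eq:FG}
\td+(N+\lambda tE)\frac{\td t}{t},\qquad\lambda\in\bC^\times .
\end{equation}
Yi \cite[Theorem 1]{Yi} showed that they are the only $G$-connections on $\bGm$ that have a regular singularity with unipotent monodromy at $0$ and slope $1/h$ at $\infty$. (There the group is called $\check G$, and positive and negative roots are interchanged.)

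The matrix in \eqref{eq:FG} is homogeneous for a Moy--Prasad grading, which suggests a statement for other slopes. Put $\fa=X_*(T)\otimes\bQ$. For $x\in\fa$, give $t^nE_\alpha$ the \emph{$x$-degree} $n+\alpha(x)$, and give $t^n\ft$ the $x$-degree $n$. For a rational number $r>0$, let $\fg_x[0,r]$ be the finite dimensional space spanned by the terms with $x$-degree in $[0,r]$. A \emph{standard form of type $(x,r)$} for a connection $\nabla$ on $\bGm$ is an isomorphism
\[
\nabla\simeq\td+A\frac{\td t}{t},\qquad A\in\fg_x[0,r].
\]
Such a connection is regular singular at $0$ and has slope at most $r$ at $\infty$. Let $\crho$ be the half sum of the positive coroots. We call a standard form of type $(r\crho,r)$ a \emph{Frenkel--Gross form of slope $r$}. If $\fg_j\subset\fg$ denotes the part of height $j$, this means
\[
A\in\bigoplus_{0\leq n+rj\leq r}t^n\fg_j .
\]

\subsection{Main results}
Our first theorem allows any slope. Reductive groups need not be connected in its statement.

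\begin{thm}\label{t:main}
Let $\nabla$ be a $G$-connection on $\bGm$ that is regular singular at $0$ and has slope at most $r$ at $\infty$. Assume one of the following:
\begin{enumerate}
\item the differential Galois group of the formal connection at $\infty$ is reductive;
\item the monodromy at $0$ is semisimple;
\item the differential Galois group of $\nabla$ is reductive, for instance $\nabla$ is irreducible.
\end{enumerate}
Then $\nabla$ has a Frenkel--Gross form of slope $r$.
\end{thm}

A version for all connected reductive groups, and for every grading permitted by the formal connection at $\infty$, is Theorem \ref{t:general}.

For some slopes, (1) is automatic. A connection is \emph{isoclinic} if the leading term of its Levelt--Turrittin form at $\infty$ is regular semisimple \cite{JY}. A number $m$ is \emph{regular} if some regular element of $\ft$ is $W$-conjugate to its product with a primitive $m$-th root of unity \cite{Sp}. We call $m$ \emph{good} if it is regular and divides exactly one fundamental degree, counted with multiplicity. The good numbers are:
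\[
\begin{array}{c|l@{\qquad}c|l}
A_\ell&\ell+1,\ \ell&F_4&12,\ 8\\
B_\ell,C_\ell&2\ell,\ \text{and $\ell$ if it is odd}&E_6&12,\ 9,\ 8\\
D_\ell&2\ell-2,\ \text{and the odd one of }\ell-1,\ell&E_7&18,\ 14,\ 9,\ 7\\
G_2&6,\ 3&E_8&30,\ 24,\ 20,\ 15
\end{array}
\]
Slopes $d/m$ are always written in lowest terms. The last assertion of the next corollary is Yi's theorem.

\begin{cor}\label{c:good}
Let $\nabla$ be regular singular at $0$, of slope $r=d/m>0$ at $\infty$.
\begin{enumerate}
\item[(i)] If $\nabla$ is isoclinic, and in particular if $m$ is good, it has a Frenkel--Gross form of slope $r$.
\item[(ii)] If $r=1/h$, then $\nabla\simeq\td+(S+N+\lambda tE)\frac{\td t}{t}$ with $S\in\ft$ and $\lambda\in\bC^\times$. If moreover the monodromy is unipotent, one can take $S=0$.
\end{enumerate}
\end{cor}
\begin{proof}
(i): The formal Galois group of an isoclinic connection normalizes a maximal torus, so it is reductive and Theorem \ref{t:main} applies. In general the leading term $X\in\ft-\{0\}$ is $W$-conjugate to $e^{2\pi ir}X$, so the basic invariants of degree not divisible by $m$ vanish on $X$. If $m$ is good, only one invariant remains. The nonzero elements of $\ft$ with this vanishing property then form a single $\bC^\times\times W$-orbit, and this orbit contains a regular element.

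(ii): Let $a_0,\dots,a_\ell$ be the simple affine roots, with $\mathfrak{sl}_2$-triples $(e_i,h_i,f_i)$, where $e_0=tE$. By (i) we may take $A=S+\sum c_ie_i$ with $S\in\ft$. If some $c_i$ were zero, $A$ would have $x$-degree $0$ for a vertex $x$ of the fundamental alcove, and the slope would be $0$. So all $c_i$ are nonzero, and conjugation by $T$ gives the stated form.

Unipotent monodromy forces $S\in X_*(T)$. The gauge transformation $\exp(cf_i)$ adds
\[
cc_ih_i-\bigl(c\,a_i(S)+c^2c_i\bigr)f_i
\]
to $A$. For $c=-a_i(S)/c_i$, this only replaces $S$ by its reflection in the wall $a_i=0$. The stabilizer of the alcove in $X_*(T)\rtimes W$ also acts by gauge transformations, moving $S$ by the affine action and permuting the lines $\bC e_i$. These operations generate $X_*(T)\rtimes W$, so they move $S$ to $0$.
\end{proof}

The proof shows that the denominator of a slope always divides a fundamental degree. One would like to remove the conditions (1)--(3) altogether, so that, as in Yi's theorem, only the slope is prescribed at $\infty$. Our second theorem shows that this fails, and that for $m\geq4$ the list of denominators in Corollary \ref{c:good} is optimal.

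\begin{thm}\label{t:converse}
Let $m\geq3$ divide a fundamental degree of $G$, and suppose that $m$ is not good. If $m=3$, suppose that $G$ is not of type $B_4$ or $F_4$. Then for every sufficiently large $d$ prime to $m$ there is a $G$-connection on $\bGm$, regular singular at $0$ and of slope $d/m$ at $\infty$, which has no standard form of type $(x,d/m)$ for any $x\in\fa$.

If $(G,m)$ is one of the pairs $(L,m)$ in rows 1--9 of Table \ref{tab}, this holds for every $d\geq1$ prime to $m$, with principal unipotent monodromy at $0$.
\end{thm}

For example, the four smallest positive slopes for $E_8$ are $\frac1{30},\frac1{24},\frac1{20},\frac1{18}$. A Frenkel--Gross form always exists for the first three and can fail to exist for the fourth. For $\mathrm{PGL}_n$ with $n\geq5$, it always exists for $\frac1n$ and $\frac1{n-1}$ and can fail for $\frac1{n-2}$.

Previous extensions of \cite{Yi} concern rigid connections. Hohl and Jakob \cite{HJ} used Stokes data to prove physical rigidity in slope $1/h$, for $G$ simply connected or unipotent monodromy. They also treated Airy connections and generalized Kloosterman connections of elliptic slope $1/m$; see also \cite{CY}. Kamgarpour and Sage \cite{KS} gave equations for Airy connections and for slope $1/h$, so Corollary \ref{c:good}(ii) is not new. Further rigid cases are due to Kamgarpour and Whitbread \cite{KW}, and arithmetic analogues to Xu and Yi \cite{XY}. Theorem \ref{t:main} does not require rigidity. It applies to all the isoclinic connections whose existence is established in \cite{JY,KW}. In slope $1/m$, it writes them as a degree $1/m$ term, as for the $\theta$-connections of \cite{Ch}, plus a degree $0$ term.

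For $\mathrm{GL}_n$, $x=0$ and integral $r$, a standard form is a Birkhoff standard form. In that setting, conditions (1), (2) and (3) go back respectively to Turrittin \cite{Tu} (distinct leading eigenvalues), Birkhoff \cite{Bi} and Bolibruch \cite{Bo}. The study of slopes through Moy--Prasad filtrations is due to Bremer and Sage \cite{BS}.

\subsection{Outline of the proofs}
\subsubsection{Theorem \ref{t:main}}
We choose a frame at $0$ in which the connection is logarithmic for all gradings deep in a Weyl chamber. A factorization in the loop group matches this frame with a given frame at $\infty$, at the cost of moving the grading. For an irreducible connection the move is bounded, so it stays in the chamber. This adapts Bolibruch's method \cite{AB,Bo}, and Gabber's lemma in \cite{EV}, to parahoric subgroups. Reducible connections are handled on a Levi quotient.

\subsubsection{Theorem \ref{t:converse}}
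A standard form assigns to each nonzero section $b$ of an associated bundle a lowest degree $v(b)$ and a highest degree $\delta(b)\geq v(b)$. We construct a connection with values in a parabolic subalgebra and a section with $v(b)\geq0>\delta(b)$. The first inequality comes from the regularity of the monodromy at $0$. This idea is taken from Bolibruch's counterexamples to Hilbert's 21st problem \cite{AB}. The second comes from a nontrivial unipotent part of the formal monodromy at $\infty$, together with the instability of an oper on the Levi quotient.

\subsection{Further directions}
Theorem \ref{t:converse} makes no assertion for $m\leq2$, or for $m=3$ in types $B_4$ and $F_4$. For pairs outside Table \ref{tab}, it also leaves finitely many numerators $d$ undecided. In particular, we do not determine all the slopes $1/m$ for which a standard form always exists.

\subsection{Notations}
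Put $R=\bC[t,t^{-1}]$, $K_0=\bC(\!(t)\!)$, $K_\infty=\bC(\!(t^{-1})\!)$ and $\partial=t\frac{\td}{\td t}$. Torsors under connected linear groups over these rings are trivial. We therefore identify a connection $\td+A\frac{\td t}{t}$ with its matrix $A$. A change of frame acts by
\[
A^g=\Ad(g^{-1})A+g^{-1}\partial g .
\]
Let $V$ be a $T$-module. If $b\in V$ has weight $\mu$, the $x$-degree of $t^nb$ is $n+\mu(x)$. We write $v_x$ for the lowest $x$-degree occurring in an element of $V\otimes K_0$, and $\delta_x$ for the highest one in an element of $V\otimes K_\infty$. The same notation is used after adjoining a root of $t$. The matrix $A^{t^{-x}}$ is obtained by replacing the exponent of $t$ in each term of $A$ by the $x$-degree of that term, and subtracting $x$.

\section{A factorization in the loop group}\label{s:fact}
In this section $G$ is any connected reductive group.

\subsection{Recollection on parahoric subgroups}\label{ss:parahoric}
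Let $\bP^0_x\subset G(K_0)$ be generated by $T(\bC[\![t]\!])$ and the elements $\exp(fE_\alpha)$ with $v_x(fE_\alpha)\geq0$. Let $\bP^\infty_x\subset G(K_\infty)$ be generated by $T(\bC[\![t^{-1}]\!])$ and the elements $\exp(fE_\alpha)$ with $\delta_x(fE_\alpha)\leq0$. One checks on generators that $\bP_x^0$ preserves $v_x$ on every $G$-module, and that its gauge action preserves the condition $v_x(A)\geq0$. Likewise $\bP^\infty_x$ preserves $\delta_x$ and the condition $\delta_x(A)\leq r$.

The group $\cN=N_G(T)\,t^{X_*(T)}\subset G(R)$ acts affinely on $\fa$, with $t^\mu x=x-\mu$. An element $n\in\cN$ carries the $x$-grading to the $nx$-grading. So $A\mapsto A^{n^{-1}}$ turns each of the two conditions for $x$ into the same condition for $nx$. Hence the existence of a standard form of type $(x,r)$ depends only on the orbit $\cN x$. It also follows that, for $A\in\fg\otimes R$ and $\gamma\in G(R)$, we have $A^\gamma\in\fg_x[0,r]$ as soon as there are $g_0$, $g_\infty$ and $n\in\cN$ with
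\begin{equation}\label{eq:criterion}
g_0\in\gamma\bP^0_xn,\qquad g_\infty\in\gamma\bP_x^\infty,\qquad v_{n^{-1}x}(A^{g_0})\geq0,\qquad\delta_x(A^{g_\infty})\leq r .
\end{equation}

Call $z\in\fa$ \emph{generic} if no root is integral on it. Then $\bP^0_z$ is an Iwahori subgroup. We use three standard decompositions; see \cite{BT}, and \cite[Proposition 1.1]{HNY} for the second.
\begin{itemize}
\item (Iwasawa) $G(K_\infty)=U'(K_\infty)\,\cN\,\bP^\infty_x$, where $U'$ is the unipotent radical of any Borel subgroup containing $T$.
\item (Birkhoff) For all $x,z\in\fa$, $g_0\in G(K_0)$ and $g_\infty\in G(K_\infty)$, there are $\gamma\in G(R)$ and $n\in\cN$ with $g_0\in\gamma n\bP^0_z$ and $g_\infty\in\gamma\bP^\infty_x$.
\item (Iwahori) For generic $z$, $\bP^0_z=U_{z,x}(\bP^0_z\cap\bP^0_x)$. Here $U_{z,x}$ is generated by the finitely many groups $\exp(\bC t^jE_\alpha)$ with $j+\alpha(z)>0>j+\alpha(x)$.
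\end{itemize}

\subsection{Matching two frames}
\begin{lem}\label{l:match}
Let $x,z\in\fa$ with $z$ generic, and let $g_0\in G(K_0)$, $g_\infty\in G(K_\infty)$.
\begin{enumerate}
\item[(i)] There are $\gamma\in G(R)$ and $n\in\cN$ with $g_0\in\gamma(\bP^0_x\cap\bP^0_{nz})n$ and $g_\infty\in\gamma\bP^\infty_x$.
\item[(ii)] Suppose $A\in\fg\otimes R$ has no reduction to a proper parabolic subgroup, $v_z(A^{g_0})\geq0$ and $\delta_x(A^{g_\infty})\leq r$. Then $|\alpha(z-n^{-1}x)|\leq Hr$ for all roots $\alpha$, where $H$ is the largest height of a root.
\end{enumerate}
\end{lem}
\begin{proof}
(i): The Birkhoff decomposition gives $g_0\in\gamma\bP^0_{nz}n$ and $g_\infty\in\gamma\bP_x^\infty$. Apply the Iwahori decomposition to $\bP^0_{nz}$. Since $U_{nz,x}\subset G(R)\cap\bP^\infty_x$, the first factor can be absorbed into $\gamma$.

(ii): We have $v_{nz}(A^\gamma)\geq0$ and $\delta_x(A^\gamma)\leq r$. Put $\nu=nz-x$. If $t^jE_\alpha$ occurs in $A^\gamma$, then $j+\alpha(nz)\geq0$ and $j+\alpha(x)\leq r$, so $\alpha(\nu)\geq-r$. Choose simple roots for which $\nu$ is dominant. If one of them were larger than $r$ on $\nu$, no negative root involving it would occur in $A^\gamma$, and $A^\gamma$ would lie in a proper parabolic subalgebra. Thus $|\alpha(\nu)|\leq Hr$ for all $\alpha$. Finally, $z-n^{-1}x$ is $W$-conjugate to $\nu$.
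\end{proof}

\begin{lem}\label{l:unip}
Let $U$ be the unipotent radical of a standard parabolic subgroup. For $y\in\fa$, $u_0\in U(K_0)$ and $u_\infty\in U(K_\infty)$, there is $u\in U(R)$ with $u_0\in u\bP^0_y$ and $u_\infty\in u\bP^\infty_y$.
\end{lem}
\begin{proof}
Filter $U$ by height and treat the root groups in increasing order. This reduces us to the following statement. Given $f_0\in K_0$, $f_\infty\in K_\infty$ and $c\in\bQ$, there is $f\in R$ such that $f_0-f$ has only exponents $\geq c$ and $f_\infty-f$ has only exponents $\leq c$. Take for $f$ the terms of $f_0$ below $c$ plus the terms of $f_\infty$ above $c$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
\subsection{Arbitrary gradings}
\begin{thm}\label{t:general}
Let $G$ be connected reductive. Let $A\in\fg\otimes R$ be regular singular at $0$ and satisfy one of the conditions (1)--(3) of Theorem \ref{t:main}. If $\delta_x(A^{g_\infty})\leq r$ for some $g_\infty\in G(K_\infty)$, then $A$ has a standard form of type $(x,r)$.
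\end{thm}
\begin{proof}
Assume (2). Over $K_0$ the connection reduces to $T$, and a regular singular $T$-connection has its matrix in $\ft[\![t]\!]$. So there is a frame $g_0$ with $v_z(A^{g_0})\geq0$ for every $z$. Lemma \ref{l:match}(i) then gives \eqref{eq:criterion}.

Now assume (1) or (3). Let $P=MU$ be minimal among the standard parabolic subgroups to which the connection reduces over $R$. We may assume $A\in\fp\otimes R$. Denote projection to $M$ by a bar. By minimality, $\bar A$ has no reduction to a proper parabolic subgroup of $M$.

\emph{The frame at $\infty$.} By the Iwasawa decomposition we may assume $g_\infty\in P(K_\infty)$, after moving $x$ in its $\cN$-orbit. A reductive subgroup of $P$ is $P$-conjugate into $M$. So under either hypothesis there is $g'\in P(K_\infty)$ with $A^{g'}\in\fm\otimes K_\infty$. Multiplying $g'$ on the right by an element of $M(K_\infty)$, we arrange $\bar g'=\bar g_\infty$. Then $A^{g'}$ is the $\fm$-component of $A^{g_\infty}$. Replacing $g_\infty$ by $g'$, we have
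\[
A^{g_\infty}\in\fm\otimes K_\infty,\qquad\delta_x(A^{g_\infty})\leq r.
\]

\emph{The frame at $0$.} The monodromy lies in a Borel subgroup of $P$, so there is $g_0\in P(K_0)$ with $A^{g_0}\in\fb\otimes K_0$. Its $\ft$-component is regular singular and hence lies in $\ft[\![t]\!]$. Therefore there is $c\geq0$ such that $v_z(A^{g_0})\geq0$ whenever all simple roots are $\geq c$ on $z$. We may also require that $v_z(\bar A^{\bar g_0})\geq0$ whenever all simple roots of $M$ are $\geq c$ on $z$.

\emph{Matching.} Choose a generic $z$ on which all simple roots of $M$ are $\geq c+Hr$. Apply Lemma \ref{l:match} to $M$. It gives $\gamma\in M(R)$, $n\in\cN\cap M(R)$, and elements $p_0,p_\infty$ of the two parahoric subgroups of $M$ attached to $x$, such that
\[
\bar g_0=\gamma p_0n,\qquad\bar g_\infty=\gamma p_\infty .
\]
Moreover all simple roots of $M$ are $\geq c$ on $n^{-1}x$.

Let $\mu\in X_*(T)$ be central in $M$ and very large on the roots of $U$, and put $y=x+\mu$. All simple roots of $G$ are $\geq c$ on $n^{-1}y=n^{-1}x+\mu$, so $v_{n^{-1}y}(A^{g_0})\geq0$. The points $x$ and $y$ define the same grading on $\fm\otimes R$. Hence $\delta_y(A^{g_\infty})\leq r$, $p_0\in\bP^0_y$ and $p_\infty\in\bP_y^\infty$. Write $g_0=\gamma u_0p_0n$ and $g_\infty=\gamma u_\infty p_\infty$ with $u_0,u_\infty$ in $U$, and take $u$ from Lemma \ref{l:unip}. Then \eqref{eq:criterion} holds for $y$ and $\gamma u$. Since $y\in\cN x$, we are done.
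\end{proof}

\subsection{The principal grading}
Let $G$ again be simple and adjoint, with fundamental degrees $d_i$. Complete $N$ to an $\mathfrak{sl}_2$-triple $(N,2\crho,F)$, and choose a basis $p_i\in\fg_{1-d_i}$ of the centralizer of $F$. By \cite{FZ}, every connection over $K_\infty$ has an oper structure. So there is a frame with
\[
A^{g_\infty}=N+\sum f_ip_i,\qquad f_i\in K_\infty .
\]
Its slope is $\max(0,\max_i\deg f_i/d_i)$, see \cite{CK}. If this is at most $r$, then $\delta_{r\crho}(f_ip_i)\leq rd_i+r(1-d_i)=r$. Also $\delta_{r\crho}(N)=r$. Theorem \ref{t:main} now follows from Theorem \ref{t:general} with $x=r\crho$.

\section{A family of reducible connections}\label{s:family}
From now on $(G,m)$ is as in Theorem \ref{t:converse} and $r=d/m$.

\subsection{Choice of subgroups}
\begin{table}[ht]
\[
\begin{array}{c|c|c|l|c|c}
\text{row}&L&M&\quad m&\kappa&\sigma\\\hline
1&A_{m+1}&A_{m-1}&m\geq3&m-1&1\\
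2&C_{k+1}&C_k&m=2k\geq4,\ \text{or }m=k\geq3\text{ odd}&m-1&1\\
3&F_4&C_3&6&5&2\\
4&E_6&A_5&5&2&1\\
5&E_7&D_6&10&9&2\\
6&E_8&E_7&7,\ 9,\ 14,\ 18&(m-1)/2&2\\\hline
7&D_{k+2}&D_{k+1}&m=2k\geq4&k&1\\
8&E_7&E_6&12&8&1\\
9&B_{k+1}&B_k&m=k\geq5\text{ odd}&(m-1)/2&1\\
10&B_{k+1}&B_k&m=2k\geq4&k&1
\end{array}
\]
\caption{In every row $m$ is good for $M$, and $\kappa>\sigma$.}\label{tab}
\end{table}

\begin{lem}
$G$ has a standard Levi subgroup $L$, possibly $G$ itself, such that $(L,m)$ occurs in Table \ref{tab}.
\end{lem}
\begin{proof}
In type $A_\ell$ we have $m\leq\ell-1$, and row 1 applies. In types $B_\ell$ and $C_\ell$ we have $m=2k$, or $m=k$ odd, with $k\leq\ell-1$. Rows 2, 9 and 10 apply, except for $m=3$ in type $B_\ell$. In that case $\ell\geq5$ and we take $L=A_4$. In type $D_\ell$ we have $m=2k$, or $m=k$ odd, with $k\leq\ell-2$, and rows 7 and 1 apply.

Type $G_2$ does not occur. For $F_4$ and $m=4,6$, take $B_3,F_4$. In type $E$, for $m=3,4,5,6,8,10,12$, take $A_4,A_5,E_6,D_5,D_6,E_7,E_7$ respectively. The remaining cases are those of row 6.
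\end{proof}

Fix such an $L$, with highest root $\theta$. Let $P=MU\subset L$ be the following standard parabolic subgroup. In rows 1--6, the roots of $M$ are those orthogonal to $\theta$. Then $\fu=\fu_1\oplus\fu_2$ is a Heisenberg algebra, graded by $\check\theta$, with center $\fu_2=\bC E_\theta$. In rows 7--10, $P$ is the maximal parabolic subgroup with abelian radical indicated by the table, and we put $\fu_1=0$, $\fu_2=\fu$. In orthogonal types it stabilizes an isotropic line. In type $B_{k+1}$ we write the roots as $\pm\ep_i\pm\ep_j$ and $\pm\ep_i$, so that those of $\fu$ are $\ep_1$ and $\ep_1\pm\ep_j$.

Let $M'$ be the derived group of $M$. Let $N_L,N_M$ be the sums of the simple root vectors of $L,M$, and let $(N_M,2\crho_M,F_M)$ be the principal triple of $\fm'$. Denote by $\bar m$ the unique degree of $M'$ divisible by $m$. Choose a nonzero $p\in\fm'$ of height $1-\bar m$ commuting with $F_M$, and put $X'=N_M+p$.

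The element $X'$ is not nilpotent, because Kostant's slice meets the nilpotent cone only in $N_M$ \cite{Ko}. It is conjugate under $\crho_M$ to $e^{2\pi i/m}X'$. As $m$ is good for $M$, the proof of Corollary \ref{c:good}(i) shows that $X'$ is regular semisimple in $\fm$. We have $2\crho_M=[X',F_M]$. If $m$ is the Coxeter number of $M$, then $p$ is a lowest root vector, and bracketing with the negative simple root vectors gives $\ft\cap\fm'\subset[X',\fm']$.

\subsection{The connections}
In rows 1--9 put $S=0$, $\xi=r\crho_M$ and
\begin{equation}\label{eq:A}
A=N_L+t^{r\bar m}p+E'.
\end{equation}
Here $E'=E_\theta$ in rows 1--6, and $E'=t^dE_{\ep_1-\ep_2}$ in row 9. In rows 7 and 8, consider the pinned fixed subalgebra $B_k\subset D_{k+1}$, respectively $F_4\subset E_6$. It contains $N_M$, $\crho_M$ and $p$, and it kills a line in $\fu$. We let $E'$ span this line. In all these rows $A$ is a polynomial in $\tau:=t^d$.

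In row 10, $d$ is odd and we assume $d\geq3$. Define $S$ and $\xi$ in the span of the coroots of $L$ by
\[
\ep_i(S)=\tfrac12\ \ (i\geq1),\qquad\ep_1(\xi)=\tfrac12,\qquad\ep_i(\xi)=(k+2-i)r\ \ (i\geq2).
\]
Take $p=E_{-\ep_2-\ep_3}$ and
\begin{equation}\label{eq:AB}
A=S+N_M+(t+t^d)p+t^{-1}E_{\ep_1+\ep_{k+1}}+t^{(d-1)/2}E_{\ep_1-\ep_2}.
\end{equation}

\subsection{Local structure}
Adjoin $t^{1/4m}$ to $K_0$ and $K_\infty$, obtaining fields $K_0'$ and $K_\infty'$. Let $\phi$ be the automorphism that multiplies $t^{1/4m}$ by $e^{2\pi i/4m}$. Put $s=\exp(-2\pi iS)\in T$.

\begin{lem}\label{l:zero}
There is $g_0\in t^{-S}P(\bC[\![t^{1/4m}]\!])$ such that $\phi(g_0)=g_0s$ and $A^{g_0}=N_0$ is a constant nilpotent element fixed by $s$. Every Borel subgroup of $L$ containing $s\exp(N_0)$ lies in $P$.
\end{lem}
\begin{proof}
The matrix $A^{t^{-S}}$ is a constant $N_0$ plus positive powers of $t$. In rows 1--9, $N_0=A(0)$ is a regular nilpotent element of the standard Borel subalgebra of $L$. In row 10,
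\[
N_0=E_{\ep_1+\ep_{k+1}}+\sum_{i=2}^kE_{\ep_i-\ep_{i+1}}+E_{-\ep_2-\ep_3}.
\]
This is a regular nilpotent element of the subalgebra $\mathfrak{so}_{2k+2}$ fixed by $s$, for the ordering $\ep_1,-\ep_{k+1},\dots,-\ep_2$ of the coordinates.

As $j+\ad N_0$ is invertible for $j>0$, a unique $p_0\in P(\bC[\![t^{1/4m}]\!])$ with $p_0(0)=1$ removes the positive powers. Put $g_0=t^{-S}p_0$. Uniqueness gives $s\phi(p_0)s^{-1}=p_0$, that is, $\phi(g_0)=g_0s$.

The last assertion is clear in rows 1--9. In row 10, the Borel subgroup fixes an isotropic line in $\bC^{2k+3}$ that is $s$-stable and killed by $N_0$. The $1$-eigenspace of $s$ is a nonisotropic line. In the $(-1)$-eigenspace, $\ker N_0$ is spanned by the vector of weight $\ep_1$ and a nonisotropic vector orthogonal to it. So the line has weight $\ep_1$, and its stabilizer is $P$.
\end{proof}

\begin{lem}\label{l:infty}
There is $g_\infty\in U(R)\,t^{-\xi}P(\bC[\![t^{-1/4m}]\!])$ such that
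\[
A^{g_\infty}=t^rX+e,
\]
where $X\in\ft\cap\fm'$ is regular in $\fm$, $0\neq e\in\fu_2$ and $[X,e]=0$. In rows 1--9, the image $\bar g$ of $g_\infty$ in $M$ lies in $M'(\bC(\!(\tau^{-1/4m})\!))$. In the rows with $\sigma=1$, $\ad X$ is invertible on $\fu_1$.
\end{lem}
\begin{proof}
In row 10, first apply a gauge transformation $\exp(ct^{-1}E_{\ep_1})$. For suitable $c$ it replaces the term $t^{-1}E_{\ep_1+\ep_{k+1}}$ of \eqref{eq:AB} by a multiple of $t^{-1}E_{\ep_1}$, which has $\xi$-degree $-\frac12$. Then, in every row, apply $t^{-\xi}$. The simple roots of $L$ outside $M$ are negative on $\crho_M$, and in row 10 the term $tp$ has $\xi$-degree $1-(m-1)r<0$. The result is therefore
\[
t^rX'+(S-\xi)+e_1+(\text{negative powers of }t),
\]
with all coefficients in $\fp'=\fm'\oplus\fu$. Here $e_1=E'$ in rows 1--8 and $e_1=E_{\ep_1-\ep_2}$ in rows 9 and 10.

Consider the projection of $\fp'$ onto $\ker\ad X'$ along $[X',\fp']$. It kills $S-\xi$, by the properties of $X'$ noted above. The image $e$ of $e_1$ is nonzero. Indeed, $e=e_1$ in rows 1--8. In rows 9 and 10, $e_1$ is a cyclic vector for the semisimple operator $\ad X'$ on $\fu\simeq\bC^{2k+1}$, and $0$ is an eigenvalue of this operator.

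For $j\geq0$, the transformation $\exp(t^{-r-j}b)$ adds $[X',b]$ to the coefficient of $t^{-j}$ and otherwise affects only lower terms. So we can make all coefficients commute with $X'$, and the constant term becomes $e$. Next, for $j>0$ and $[X',b]=0$, the transformation $\exp(t^{-j}b)$ adds $(\ad e-j)b$ to the coefficient of $t^{-j}$. This removes all negative powers. Finally conjugate $X'$ into $\ft$ by an element of $M'$. In rows 1--9 every step involves only powers of $\tau^{1/4m}$.

It remains to check the last assertion in rows 1, 2 and 4. In row 1, $\fu_1$ is the sum of the standard representation and its dual, and the eigenvalues of $X$ on the former are proportional to the $m$-th roots of unity. In row 2, the weights of $M'$ on $\fu_1$ are halves of roots. In row 4, $\fu_1=\Lambda^3\bC^6$, and the eigenvalues of $X$ on $\bC^6$ are proportional to $0$ and the fifth roots of unity. No three of these sum to zero.
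\end{proof}

\subsection{A test module}
Let $J=\fm'\otimes\fu_2$ in rows 1--6 and $J=\fu$ in rows 7--10. We regard $J$ as a $P$-module on which $U$ acts trivially.

\begin{lem}\label{l:J}
$J$ is a $P$-submodule of a $G$-module $V$. Its weights are nonnegative combinations of the simple roots of $L$, and they include the roots of $\fu_2$.
\end{lem}
\begin{proof}
In rows 7--10 take $V=\fg$. In rows 1--6, the weights of $J$ are $\theta$ and $\theta+\alpha$ with $\alpha$ a root of $M$, which proves the second assertion. Let $\theta_M$ be the highest root of $M$. For a simple root $\alpha$ of $L$ outside $M$ we have $|\langle\theta_M,\check\alpha\rangle|\leq\langle\theta,\check\alpha\rangle$, since $\theta$ is long and not orthogonal to $\alpha$. So $\theta+\theta_M$ is dominant for $L$. The $U$-invariants of the irreducible $L$-module with this highest weight form a copy of $J$. Every $L$-module embeds in a $G$-module, because $L$ is reductive.
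\end{proof}

\section{Proof of Theorem \ref{t:converse}}
Choose $Y\in\sqrt{-1}\,\fa$ with centralizer $L$, and put
\[
\tilde A=A+(1+t^{\lfloor r\rfloor})Y .
\]
If $L=G$, then $Y=0$ and we set $\eta=0$. If $L\neq G$, we assume $r>1$ and set $\eta=r-\lfloor r\rfloor\in(0,1)$. The symbol $O(\eta)$ denotes a quantity bounded by $\eta$ times a constant depending only on $G$, $m$ and $V$. By Lemmas \ref{l:zero} and \ref{l:infty}, $\tilde A$ is regular singular at $0$ and has slope $r$ at $\infty$.

Suppose that $\tilde A^\gamma\in\fg_x[0,r]$ for some $\gamma\in G(R)$ and $x\in\fa$. For sections $b$ of any $G$-module, put
\[
v(b)=v_x(\gamma^{-1}b),\qquad\delta(b)=\delta_x(\gamma^{-1}b).
\]
Both functions are $\phi$-invariant, and
\begin{equation}\label{eq:basic}
v(b)\leq\delta(b)\qquad\text{for all nonzero }b\in V\otimes R.
\end{equation}

\subsection{The estimate at $0$}
\begin{prop}\label{p:zero}
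We have $v(b)\geq0$ for all $b\in J[t]$.
\end{prop}
\begin{proof}
If $Y\neq0$, multiply $g_0$ by $\exp(-t^{\lfloor r\rfloor}Y/\lfloor r\rfloor)$, which is central in $L$ and acts trivially on $J$. Then $\tilde A^{g_0}=Y+N_0$.

For a $G$-module $V_1$, the lattices $\{b\in V_1\otimes K_0':v(g_0b)\geq c\}$ are stable under $\partial+Y+N_0$. The eigenvalues of this operator on $t^jV_1$ have real part $j$. So each lattice is the product of its intersections with the spaces $t^jV_1$. In other words,
\[
v\Bigl(g_0\sum_jt^jb_j\Bigr)=\min_j\bigl(j+\mathcal F(b_j)\bigr)
\]
for a filtration $\mathcal F$ of $V_1$. This filtration is stable under $Y+N_0$, hence under $Y$ and $N_0$. It is stable under $s$ because $v$ is $\phi$-invariant. It is also functorial and compatible with tensor products. By \cite[IV.2]{SR}, the stabilizer of such a filtration is a parabolic subgroup $P_{\mathcal F}$, and each maximal torus of $P_{\mathcal F}$ has a rational cocharacter that splits it.

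Since $Y\in\operatorname{Lie}P_{\mathcal F}$, the group $P_{\mathcal F}\cap L$ is parabolic in $L$. It contains $s\exp(N_0)$, so it contains a Borel subgroup $B'$ of $L$ through this element. By Lemma \ref{l:zero}, $B'\subset P$. Thus $\mathcal F$ is split by a $P$-conjugate of an element of $\fa$ that is dominant for $L$. Lemma \ref{l:J} now gives $\mathcal F\geq0$ on $J$. Finally, $S$ is dominant for $L$, so $g_0^{-1}J[t]\subset J[\![t^{1/4m}]\!]$.
\end{proof}

\subsection{The estimate at $\infty$}
Let $\Gamma$ be the group of elements of the Weyl group of $M$ that multiply $X$ by an $m$-th root of unity. As $X$ is regular, $\Gamma$ is cyclic of order $m$. The automorphisms of the $M$-connection $t^rX$ are the constants in $T$. Since $\bar g^{-1}\phi(\bar g)$ transforms $t^rX$ into $e^{2\pi ir}t^rX$, it follows that
\begin{equation}\label{eq:galois}
\phi(\bar g)=\bar g\dot w,
\end{equation}
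where $\dot w\in N_M(T)$ lifts a generator $w$ of $\Gamma$.

\begin{prop}\label{p:infty}
There is a $\Gamma$-invariant $y\in\fa$ such that $\delta_y(e)\leq\sigma r+O(\eta)$ and
\[
\delta(b)=\delta_y(\bar g^{-1}b)+O(\eta)\qquad\text{for all nonzero }b\in J\otimes K_\infty'.
\]
\end{prop}
\begin{proof}
We have $\tilde A^{g_\infty}=Q+e$ with $Q=t^rX+(1+t^{\lfloor r\rfloor})Y$. Let $Z$ be the centralizer of $X$ in $L$. It is a Levi subgroup of $G$, and $T(Z\cap U)$ is a Borel subgroup of it. Choose a parabolic subgroup $ZU'$ of $G$ with unipotent radical $U'$. For each root $\alpha$ of $U'$ we have $\deg\alpha(Q)\geq r-\eta>0$.

Apply the Iwasawa decomposition over $K_\infty'$ to $g_\infty^{-1}\gamma$, using the Borel subgroup $T(Z\cap U)U'$. We obtain $u\in(Z\cap U)(K_\infty')$, $u'\in U'(K'_\infty)$ and $y\in\fa$ with
\[
\delta(b)=\delta_y\bigl((g_\infty uu')^{-1}b\bigr),\qquad\delta_y(\tilde A^{g_\infty uu'})\leq r.
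\]
The component of $\tilde A^{g_\infty uu'}$ in $\operatorname{Lie}Z$ is $A_1:=\tilde A^{g_\infty u}=Q+e+u^{-1}\partial u$. Hence $\delta_y(A_1)\leq r$.

\emph{Step 1: $u'$ is small.} Write $u'=\prod\exp(f_\alpha E_\alpha)$ in order of increasing height for the chosen Borel subgroup. We show by induction that $\delta_y(f_\alpha E_\alpha)\leq O(\eta)$. Let $u''$ be the product of the factors preceding that of $\alpha$. By induction $\delta_y(A_1^{u''})\leq r+O(\eta)$. The $\alpha$-components of $A_1^{u'}$ and $A_1^{u''}$ differ by $(\partial f_\alpha+\alpha(Q)f_\alpha)E_\alpha$. The degree of this difference is at least $\delta_y(f_\alpha E_\alpha)+r-\eta$, which proves the claim. So $u'$ changes $\delta_y$ on $V\otimes K'_\infty$ by $O(\eta)$. As $U$ acts trivially on $J$, we get the stated formula for $\delta(b)$.

\emph{Step 2: the bound on $e$.} Write $u=\exp(a+a')$, where $a$ and $a'$ have coefficients in $\fu_1$ and $\fu_2$ respectively. Then
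\[
e+u^{-1}\partial u=\partial a+\bigl(e+\partial a'-\tfrac12[a,\partial a]\bigr),
\]
and both summands have $\delta_y\leq r$. Let $a_1$ be $a$ minus its constant term, so that $\delta_y(a_1)=\delta_y(\partial a)\leq r$. Derivatives have no constant term. So the constant term of the second summand equals that of $e-\frac12[a_1,\partial a]$. Therefore $\delta_y(e)\leq2r$. If $\sigma=1$, then $a=0$ by Lemma \ref{l:infty}, and $\delta_y(e)\leq r$.

\emph{Step 3: invariance.} Let $b_\mu\in J$ be a vector of weight $\mu$. Apply Step 1 to $\bar gb_\mu$ and to its image under $\phi$. By \eqref{eq:galois}, this gives $(w\mu)(y)=\mu(y)+O(\eta)$. So replacing $y$ by its average over $\Gamma$ changes the values of the weights of $J$ by $O(\eta)$. These weights include the roots occurring in $e$, so both estimates persist.
\end{proof}

\subsection{A section of small degree}
\begin{prop}\label{p:short}
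For every $\Gamma$-invariant $y\in\fa$ there is a nonzero $b\in J[t]$ with
\[
\delta_y(\bar g^{-1}b)\leq\delta_y(e)-\kappa r+c_0,
\]
where $c_0=0$ in rows 1--9 and $c_0=\frac12$ in row 10.
\end{prop}
\begin{proof}
Write $y=y_c+y'$, with $y_c$ central in $\fm$ and $y'\in\fm'$. The roots occurring in $e$ vanish on $y'$. Indeed, in rows 1--6 the only such root is $\theta$. In row 9 it is $\ep_1$, since $X$ is regular in $\fm$. In the other rows $\Gamma$ is generated by a Coxeter element of $M$ \cite{Sp}, so $y'=0$. It follows that all weights of $J$ take the value $\delta_y(e)$ on $y_c$. Put $\delta'(b)=\delta_{y'}(\bar g^{-1}b)$. We need a nonzero $b\in J[t]$ with $\delta'(b)\leq-\kappa r+c_0$.

\emph{Rows 1, 3, 5, 7, 8, 10.} Here $m$ is the Coxeter number of $M$, so $y'=0$. Since $\bar g\in t^{-\xi}M(\bC[\![t^{-1/4m}]\!])$, we have $\delta'=\delta_\xi$. Let $b$ be a lowest weight vector of $J$. Its $\xi$-degree is $-(m-1)r$ in rows 1, 3 and 5. It is $-kr$ in row 7, $-8r$ in row 8, and $\frac12-kr$ in row 10.

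\emph{Rows 2, 4, 6, 9.} Let $J_1=\fu_1$ in row 2, and $J_1=J$ otherwise. Then $J_1$ carries a nondegenerate $M'$-invariant bilinear form. Define $\delta'$ on $J_1(\!(\tau^{-1/4m})\!)$ by the same formula. It is a norm, written additively, and it is self-dual for this form.

As in \eqref{eq:galois}, the Galois group of $\bC(\!(\tau^{-1/4m})\!)$ over $\bC(\!(\tau^{-1})\!)$ multiplies $\bar g$ on the right by lifts of elements of $\Gamma$. So it preserves $\delta'$ and fixes the operator $\bar g(t^rX)\bar g^{-1}$. The decomposition into eigenspaces of this cyclic group is then orthogonal for $\delta'$. Hence the restriction of $\delta'$ to $J_1(\!(\tau^{-1})\!)$ is still self-dual. The operator $\bar g(t^rX)\bar g^{-1}$ is nonzero on this space and raises $\delta'$ by exactly $r$ on its image. Thus the values of $\delta'$ on $J_1(\!(\tau^{-1})\!)$ contain a progression $c,c+r,\dots,c+(m-1)r$.

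By the Birkhoff decomposition for $\mathrm{GL}(J_1)$, there is a $\bC[\tau]$-basis $(b_i)$ of $J_1[\tau]$ such that
\[
\delta'\Bigl(\sum f_ib_i\Bigr)=\max_i\bigl(\deg_tf_i+\delta'(b_i)\bigr),\qquad f_i\in\bC(\!(\tau^{-1})\!).
\]
Every value of $\delta'$ is therefore congruent to some $\delta'(b_i)$ modulo $d=mr$. So $m$ of the numbers $\delta'(b_i)$ are distinct and congruent modulo $r$, and one of them has absolute value at least $(m-1)r/2$. The dual basis $(b_i^*)$ also lies in $J_1[\tau]$, and $\delta'(b_i^*)=-\delta'(b_i)$. We obtain a nonzero $b\in J_1[\tau]$ with $\delta'(b)\leq-(m-1)r/2$. This settles rows 4, 6 and 9. In row 2 we have $J\simeq\mathrm{Sym}^2J_1$, and we take $b^2$.
\end{proof}

\subsection{Conclusion}
Take $y$ from Proposition \ref{p:infty} and $b$ from Proposition \ref{p:short}. By Proposition \ref{p:zero} and \eqref{eq:basic},
\[
0\leq v(b)\leq\delta(b)\leq-(\kappa-\sigma)r+c_0+O(\eta).
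\]
Since $\kappa>\sigma$ and $\eta<1$, this is impossible for large $d$. If $L=G$ and we are in rows 1--9, then $\eta=c_0=0$, so it is impossible for every $d$. In that case $\tilde A=A$ has regular nilpotent residue at $0$, hence principal unipotent monodromy. This proves Theorem \ref{t:converse}.

\end{document}
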